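\documentclass[11pt]{article}
\usepackage{times,amsfonts,amsmath,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{theorem}[df]{Theorem}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{On Indexing the Orbits of Explicit Group Actions: \\ a Counting Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $\Gamma$ act on $n$ points. Two $k$-labelings of the points are {\it equivalent} if an element of $\Gamma$ carries one to the other, and an {\it indexing} is a bijection from $\{1,\ldots,N\}$ to the $N$ equivalence classes. Kopparty, Kumar and Saks found an efficient indexing for the rotations of a cycle and asked whether every explicitly given action has one. We combine a recursive count with an inclusion-exclusion formula built from Sylow subgroups, and prove that every action has an indexing that is computed and inverted by circuits of size polynomial in $|\Gamma|$, $n$ and $\log k$. The circuits can be built in randomized polynomial time. Without randomness, the method runs in polynomial time on average for all groups, and in the worst case for nilpotent groups.
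\end{abstract}

\section{Introduction}

A {\it $k$-labeling} of a finite set $\Omega$ is a map $\phi:\Omega\rightarrow\{1,\ldots,k\}$. A group $\Gamma$ that acts on $\Omega$ also acts on its $k$-labelings, and we call the orbits of this action {\it classes}. Let $N$ be their number. To {\it index} the classes is to compute a bijection from $\{1,\ldots,N\}$ to the set of classes; that is, given $i$, to output a labeling in the $i$th class. To {\it reverse-index} them is to compute the inverse bijection. When $\Gamma$ consists of the rotations of a cycle, the classes are the familiar necklaces.

There are several reasons to want such a bijection. First, it stores a labeling, up to symmetry, in exactly $\lceil\log_2N\rceil$ bits. Second, it gives random access to a catalog that is far too long to write down. Finally, it carries over to other objects: Kopparty, Kumar and Saks~\cite{KKS} used necklaces to index the irreducible polynomials over a finite field by circuits of polynomial size. Knowing $N$ is not enough for any of these purposes. Burnside's lemma computes $N$ at once, but it ends with a division by $|\Gamma|$ and so does not say which class should be the $i$th.

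Our approach shares its counting viewpoint with the work of Arvind, Cheng and Devanur~\cite{ACD} on distinguishing labelings. They turn a question about labelings into one about the number of inequivalent labelings. They then obtain this number from a recursion over a canonical decomposition and from the principle of inclusion-exclusion (PIE). For cyclic and dihedral groups, they cut the PIE sum down to a few terms governed by the primes that divide the order of the group. We use two loosely analogous tools. A recursion indexes the classes when the group is nilpotent. For an arbitrary group, a short signed formula, again organized by primes, expresses $N$ in terms of $p$-groups. The formula holds for each class separately, which allows us to turn it into a bijection.

Efficient indexings are known for particular families of actions. Necklaces were treated in~\cite{KKS} and, independently, by Kociumaka, Radoszewski and Rytter~\cite{KRR}. Adamson, Deligkas, Gusev and Potapov handled bracelets~\cite{ADGP1} and multidimensional necklaces~\cite{ADGP2}, and Adamson~\cite{Adamson} handled binary necklaces up to an exchange of the two labels. Allender et al.~\cite{AGMMM} index the cosets of a permutation group, which corresponds to labelings that use each label once. The first open problem in~\cite{KKS} asks for the general case: if a group and its action on $\Omega$ are given explicitly, can the classes be indexed and reverse-indexed efficiently? We know of no earlier answer, even for $p$-groups.

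Our main result, Theorem~\ref{main}, answers both questions positively for circuits, the model in which the main theorem of~\cite{KKS} is stated. More precisely, we give a pair of deterministic algorithms that share a {\it key}. For every key they compute mutually inverse bijections. With the empty key they run in polynomial time on average. With a random key of polynomial length, with overwhelming probability, they run in polynomial time on all inputs simultaneously. For nilpotent groups, we obtain polynomial worst-case time with no key (Corollary~\ref{nilpotent}). We do not obtain this last guarantee for all groups. Also, our order on the classes is not the lexicographic one.

Section 2 collects the basic tools. Section 3 contains the recursion and Section 4 the PIE formula and the main theorem. We close with some questions in Section 5. Throughout, the input consists of the multiplication table of $\Gamma$, the table of its action on a set $\Omega$ of $n\ge1$ points, and $k$ in binary. A computation is {\it efficient} if it is deterministic and takes time polynomial in $|\Gamma|$, $n$ and $\log k$.

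\section{Basic notions}

The action on labelings is $(g\phi)(\omega)=\phi(g^{-1}\omega)$. We write $\Gamma_\phi$ for the stabilizer of $\phi$ and $\Fix(g)$ for the set of labelings fixed by $g$. These are the labelings that are constant on each cycle of $g$. A class has at most $|\Gamma|$ members, so it can be listed efficiently from any one of them. We represent it by its lexicographically least member.

A set is {\it efficiently indexed} if its size, an indexing of it, and the inverse of that indexing can all be computed efficiently. For example, $\Fix(g)$ is efficiently indexed: read the labels of the cycles of $g$ as digits in base $k$. A disjoint union of polynomially many efficiently indexed sets is efficiently indexed by placing them one after another.

Conjugacy classes and centralizers can be read off from the multiplication table. A Sylow $p$-subgroup, or a maximal subgroup containing a given proper subgroup, is found by adjoining one element at a time for as long as possible. All such choices are made by a fixed rule, so that repeating a computation gives the same result.

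We need Burnside's lemma in a weighted form.

\begin{lemma}
\label{burnside}
Let a finite group $Q$ act on a finite set $Y$, and let $h:Q\rightarrow\mathbb{Z}$ be constant on conjugacy classes. For an orbit $o$ and any $y\in o$, let $m_h(o)=\frac{1}{|Q_y|}\sum_{g\in Q_y}h(g)$. Then
$$\sum_o m_h(o)=\frac{1}{|Q|}\sum_{g\in Q}h(g)\,|\{y\in Y:gy=y\}|.$$
\end{lemma}

\noindent Proof: The stabilizers of the points of $o$ are conjugate, so $m_h(o)$ is well defined. Sum $h(g)$ over all pairs $(g,y)$ with $gy=y$. The pairs with $y\in o$ contribute $|o|\,|Q_y|\,m_h(o)=|Q|\,m_h(o)$. \qed

\subsection{Layered digraphs and tours}

A {\it layered digraph} has its vertices divided into layers indexed by $\mathbb{Z}_p$, where $p\ge2$. Each arc goes from some layer $i$ to layer $i+1$, and parallel arcs are allowed. Each arc carries a {\it letter} from a totally ordered set and a nonnegative integer {\it multiplicity}. A {\it tour} is a closed walk of length $p$ that starts in layer $0$. Its {\it word} is its sequence of letters, and its {\it weight} is the product of its multiplicities. Words are compared lexicographically.

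The next lemma adapts the automaton method used for necklaces in~\cite{KKS}.

\begin{lemma}
\label{tours}
Given a layered digraph and a word $z=z_0\cdots z_{p-1}$, the following can be computed in polynomial time:

(i) the total weight of the tours whose word is less than $z$;

(ii) the total weight of the tours whose word has a rotation less than $z$.
\end{lemma}

\noindent Proof: For (i), fix the starting vertex and use dynamic programming over the layers. It suffices to remember the current vertex and whether the word read so far is less than, equal to, or greater than the corresponding prefix of $z$.

For (ii), call $z_0\cdots z_{r-1}b$ a {\it witness} if $0\le r<p$ and $b<z_r$. A word $a$ of length $p$ has a rotation less than $z$ if and only if $aa$ contains a witness as a factor. This is because the factors of $aa$ of length at most $p$ are exactly the prefixes of the rotations of $a$.

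Texts that contain a witness are recognized by a deterministic automaton with $p+1$ states. One state is accepting and is never left. Until it is reached, the automaton remembers the largest $r<p$ such that the text read so far ends in $z_0\cdots z_{r-1}$. This $r$ determines every shorter prefix of $z$ in which the text ends. Hence $r$ and the next letter determine the next state.

Now fix a starting vertex and a state $q$. Along the walk, run two copies of the automaton, one from the initial state and one from $q$. By dynamic programming over triples (vertex, state, state), find the total weight of the tours on which the first copy ends in $q$ and the second accepts. A tour with word $a$ is counted for exactly one $q$ if $aa$ is accepted, and for none otherwise. Summing over the starting vertex and $q$ proves (ii). \qed

\section{Counting fixed labelings via recursion}

In this section, $Q$ is a nilpotent group acting on a nonempty set $W$. We assign to each $k$-labeling $\phi$ of $W$ a binary string $c_{Q,W}(\phi)$, its {\it code}, which identifies its $Q$-orbit. The code is designed so that, for every $g\in Q$, we can count the labelings fixed by $g$ whose code is below a given string. The splitting of $W$ into orbits and blocks follows Luks~\cite{Luks} and Babai and Luks~\cite{BL}.

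A labeling is written as a string by listing its labels in a fixed order of the points, with $\lambda=\lceil\log_2(k+1)\rceil$ bits for each. There are three cases.

\medskip
\noindent {\it When $|W|=1$.} The code is the label of the only point.

\medskip
\noindent {\it When $Q$ is intransitive.} Let $W_0$ be an orbit and let $W_1=W\setminus W_0$. The code consists of $c_{Q,W_0}(\phi|_{W_0})$, then $c_{Q,W_1}(\phi|_{W_1})$, and then the least member of the $Q$-orbit of $\phi$.

\medskip
\noindent {\it When $Q$ is transitive and $|W|>1$.} Let $R$ be a maximal subgroup of $Q$ containing a point stabilizer. Since $Q$ is nilpotent, $R$ is normal and its index is a prime $p$. Fix $\tau\in Q\setminus R$. Then $R$ has exactly $p$ orbits on $W$, which we write as $W_i=\tau^iW_0$ for $i\in\mathbb{Z}_p$. For $1\le j\le p$, let $V_j=W_0\cup\cdots\cup W_{j-1}$.

Define a matrix $A(\phi)$ with rows $j=1,\ldots,p$ and columns $i\in\mathbb{Z}_p$ by
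$$
A_{j,i}(\phi)=
\begin{cases}
c_{R,W_0}\big((\tau^{-i}\phi)|_{W_0}\big) & \text{if } j=1,\\[2pt]
\text{the least member of the $R$-orbit of }(\tau^{-i}\phi)|_{V_j} & \text{if } j\ge2.
\end{cases}
$$
The entry $A_{j,i}(\phi)$ depends only on the restriction of $\phi$ to $\tau^iV_j=W_i\cup\cdots\cup W_{i+j-1}$. A {\it shift} of a matrix is a cyclic permutation of its columns. Matrices are read row by row. The code of $\phi$ is the least of the $p$ shifts of $A(\phi)$.

\begin{lemma}
\label{codes}
For fixed $Q$ and $W$, all codes have the same length and can be computed efficiently. Two labelings have the same code if and only if they lie in the same $Q$-orbit. Given any string $\theta$, the labelings with code $\theta$ can be listed efficiently, and there are at most $|Q|$ of them.
\end{lemma}

\noindent Proof: We show by induction on $|W|$ that the code is constant on orbits. This is clear in the first two cases. In the third, the induction hypothesis shows that $A_{j,i}(\phi)$ depends only on the $R$-orbit of $\tau^{-i}\phi$. Since $\tau^p\in R$, it depends only on $i$ modulo $p$. Since $R$ is normal,
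\begin{equation}
\label{shift}
A_{j,i}(r\phi)=A_{j,i}(\phi)\quad(r\in R),\qquad A_{j,i}(\tau\phi)=A_{j,i-1}(\phi).
\end{equation}
So the elements of $Q$ only shift $A(\phi)$, and they leave the code unchanged.

In each case, the code of $\phi$ ends with a labeling of $W$ from the orbit of $\phi$. Hence the code determines the orbit. To list the labelings with code $\theta$, check that $\theta$ ends with a labeling whose code is $\theta$, and if so list the orbit of that labeling.

Finally, the recursive calls made by any call are on at least two sets whose sizes add up to $|W|$. There are therefore fewer than $2|W|$ calls in all. Each adds at most $|W|^3\lambda$ bits to the code, and the number it adds does not depend on $\phi$. \qed

\medskip

For $g\in Q$ and a string $\theta$ of the same length as the codes, let
$$F_{Q,W}(g,\theta)=|\{\phi: g\phi=\phi \text{ and } c_{Q,W}(\phi)<\theta\}|.$$

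\begin{theorem}
\label{recursion}
$F_{Q,W}(g,\theta)$ can be computed efficiently.
\end{theorem}

\noindent Proof: Two related numbers are available without any recursive call to $F$. The number of all labelings fixed by $g$ is a power of $k$. The number of those with a {\it given} code is found by listing them, using Lemma~\ref{codes}. The case $|W|=1$ is immediate.

\medskip
\noindent {\it When $Q$ is intransitive.} Split $\theta$ into three parts $\theta_0,\theta_1,\theta_2$ in the same way as a code. A labeling is fixed by $g$ if and only if both of its restrictions are. Let $f$ be the number of $g$-fixed labelings of $W_1$, and let $e$ be the number of $g$-fixed labelings of $W_0$ with code $\theta_0$. Then
$$F_{Q,W}(g,\theta)=F_{Q,W_0}(g,\theta_0)\,f+e\,F_{Q,W_1}(g,\theta_1)+e',$$
where $e'$ counts the $g$-fixed labelings whose code begins with $\theta_0\theta_1$ and is less than $\theta$. At most $|Q|^2$ labelings have a code beginning with $\theta_0\theta_1$, so $e'$ is found by testing them all.

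\medskip
In the remaining cases $Q$ is transitive. We view $\theta$ as a matrix with rows $\theta_1,\ldots,\theta_p$ and entries $\theta_{j,i}$.

\medskip
\noindent {\it When $g\notin R$.} Here $g$ permutes the sets $W_i$ in a single cycle, and $g^p\in R$. Restriction to $W_0$ is thus a bijection from the $g$-fixed labelings of $W$ to the $g^p$-fixed labelings of $W_0$. If $g\phi=\phi$, then by (\ref{shift}) the matrix $A(\phi)$ is invariant under a nontrivial shift. As $p$ is prime, all its columns are equal. So the code of $\phi$ begins with $a=c_{R,W_0}(\phi|_{W_0})$.

The labelings with $a<\theta_{1,0}$ are all counted, and their number is $F_{R,W_0}(g^p,\theta_{1,0})$. Those with $a>\theta_{1,0}$ are not counted. There are at most $|R|$ with $a=\theta_{1,0}$, and we test them one by one.

\medskip
\noindent {\it When $g\in R$.} Now $\phi$ is fixed by $g$ if and only if each $\phi|_{W_i}$ is. For $j=1,\ldots,p$, let $F_j$ count the $g$-fixed labelings whose code agrees with $\theta$ in rows $1,\ldots,j-1$ and is less than $\theta$ in row $j$. We need $F_1+\cdots+F_p$.

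First consider $F_1$. It counts the $g$-fixed labelings for which some rotation of the first row of $A(\phi)$ is less than $\theta_1$. The entries of $\theta_1$ cut the possible values of $A_{1,i}$ into at most $2p+1$ intervals, namely the entries themselves and the gaps that they leave. Whether a word has a rotation less than $\theta_1$ depends only on the intervals in which its letters lie.

Form a layered digraph with one vertex in each layer. For each nonempty interval $I$, put an arc from layer $i$ to layer $i+1$. Its letter is a member of $I$, and its multiplicity is the number of $g$-fixed labelings of $W_i$ with $A_{1,i}\in I$. Applying $\tau^{-i}$ turns these into the labelings of $W_0$ that are fixed by $\tau^{-i}g\tau^i$ and have their code in $I$. So all the multiplicities follow by subtraction from the $p^2$ values
$$F_{R,W_0}(\tau^{-i}g\tau^i,\theta_{1,l}),\qquad i,l\in\mathbb{Z}_p,$$
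and the two kinds of numbers mentioned at the start of the proof. Lemma~\ref{tours}(ii) now gives $F_1$.

Next let $j\ge2$, and let $\Theta$ consist of the first $j-1$ rows of $\theta$. For $x\in R$, let $Y_x$ be the set of $x$-fixed labelings $\psi$ such that $A(\psi)$ begins with $\Theta$. We represent $Y_x$ by a layered digraph.

The vertices of layer $i$ are the $x$-fixed labelings of $\tau^iV_{j-1}$ that give the entries $A_{1,i},\ldots,A_{j-1,i}$ the values prescribed by $\Theta$. The entry $A_{j-1,i}$ determines such a labeling up to the action of $R$. So each layer has at most $|R|$ vertices and can be listed efficiently (by Lemma~\ref{codes} when $j=2$). Join a vertex of layer $i$ to a vertex of layer $i+1$ if they agree where both are defined. Together they form a labeling of $\tau^iV_j$, and so they determine $A_{j,i}$. This is the letter of the arc. All multiplicities are $1$.

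The restrictions of a labeling in $Y_x$ form a tour. Conversely, each $W_l$ lies in the domains of $j-1$ consecutive layers, and along a tour the corresponding vertices agree on $W_l$. Hence the tours are in bijection with $Y_x$, and the word of a tour is row $j$ of $A(\psi)$.

If $\Theta$ is not the least of its own shifts, then no code begins with $\Theta$ and $F_j=0$. Otherwise, the code of $\phi$ begins with $\Theta$ if and only if some shift of $A(\phi)$ does. There are two possibilities.

\begin{itemize}
\item[i.] All columns of $\Theta$ are equal. Then a $g$-fixed $\phi$ has a code beginning with $\Theta$ if and only if $\phi\in Y_g$. In that case, row $j$ of its code is the least rotation of row $j$ of $A(\phi)$. We obtain $F_j$ by applying Lemma~\ref{tours}(ii) to the digraph of $Y_g$ and the word $\theta_j$.

\item[ii.] Not all columns of $\Theta$ are equal. Then the $p$ shifts of $\Theta$ are distinct, because $p$ is prime. If the code of $\phi$ begins with $\Theta$, there is exactly one $s\in\{0,\ldots,p-1\}$ for which $A(\tau^s\phi)$ begins with $\Theta$, and this matrix is the code. Moreover, $g$ fixes $\phi$ if and only if $\tau^sg\tau^{-s}$ fixes $\tau^s\phi$. So $F_j$ is the sum over $s$ of the number of $\psi\in Y_{\tau^sg\tau^{-s}}$ for which row $j$ of $A(\psi)$ is less than $\theta_j$. Each term is given by Lemma~\ref{tours}(i).
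\end{itemize}

It remains to bound the running time. Apart from its recursive calls to $F$, each call is efficient. An intransitive call makes two calls, on sets whose sizes add up to $|W|$. A transitive call makes at most $p^2$ calls, on a set of size $|W|/p$. By induction, there are at most $2|W|^2-1$ calls in all. \qed

\subsection{When the group is nilpotent}

Call $h:Q\rightarrow\{0,1,\ldots,|Q|\}$ a {\it weight} if it is constant on conjugacy classes and its average over every subgroup of $Q$ is an integer. The numbers $m_h(o)$ of Lemma~\ref{burnside} are then integers between $0$ and $|Q|$.

\begin{theorem}
\label{weighted}
Let $Q$ be a nilpotent group acting on $W$, and let $h$ be a weight. The set of pairs $(o,j)$, where $o$ is a $Q$-orbit of $k$-labelings of $W$ and $1\le j\le m_h(o)$, is efficiently indexed.
\end{theorem}

\noindent Proof: Lemma~\ref{burnside} gives the size of the set. Read the codes as integers, and let $S(\theta)$ be the number of pairs $(o,j)$ for which the code of $o$ is less than $\theta$. The labelings with code less than $\theta$ form a $Q$-invariant set, so by Lemma~\ref{burnside},
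$$S(\theta)=\frac{1}{|Q|}\sum_{g\in Q}h(g)\,F_{Q,W}(g,\theta).$$
This is computed efficiently by Theorem~\ref{recursion}. If $o$ has code $\theta$, give $(o,j)$ the index $S(\theta)+j$. Conversely, given an index $i$, use binary search to find the largest string $\theta$ with $S(\theta)<i$. This string is the code of the required orbit, which we recover by Lemma~\ref{codes}, and $j=i-S(\theta)$. \qed

\medskip

Taking $h=1$ gives our first indexing theorem.

\begin{corollary}
\label{nilpotent}
If $\Gamma$ is nilpotent, then the classes can be indexed and reverse-indexed deterministically, in worst-case time polynomial in $|\Gamma|$, $n$ and $\log k$.
\end{corollary}

\section{Indexing the classes via PIE}

The recursion of Section 3 needs a normal subgroup of prime index at each transitive step, and an arbitrary group may have none. We therefore look for a signed formula that involves only $p$-groups. From now on, $\Gamma$ is any nontrivial group.

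For each prime $p$ dividing $|\Gamma|$, choose one element $u$ from every conjugacy class of elements of order prime to $p$. Let $\mathcal{U}$ be the set of all the resulting pairs $(p,u)$. For $(p,u)\in\mathcal{U}$, let $C$ be the centralizer $C_\Gamma(u)$ and let $P=P_{p,u}$ be a Sylow $p$-subgroup of $C$.

For $x\in P$, let $\pi(x)$ be the number of cosets in $C/P$ that are fixed by $x$. Since $x$ has $p$-power order, $\pi(x)\equiv|C:P|\not\equiv0\pmod p$. So we can define $h=h_{p,u}:P\rightarrow\{0,\ldots,|P|-1\}$ by
$$h(x)\,\pi(x)\equiv1\pmod{|P|}.$$
These subgroups, and the idea of inverting an induced character modulo a power of $p$, are taken from the standard proof of Brauer's induction theorem~\cite[Chapter 10]{Serre}. We need a version with few terms and small coefficients, so we give the details.

\begin{lemma}
\label{isweight}
The function $h_{p,u}$ is a weight on $P_{p,u}$.
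\end{lemma}

\noindent Proof: Like $\pi$, the function $h$ takes equal values on elements that are conjugate in $C$. Choose $e\ge1$ such that $a^{e+1}\equiv1\pmod{|P|}$ for every $a$ prime to $p$. Then $h(x)\equiv\pi(x)^e\pmod{|P|}$, and $\pi(x)^e$ is the number of fixed points of $x$ on $(C/P)^e$. For a subgroup $H$ of $P$, Burnside's lemma shows that $|H|$ divides $\sum_{x\in H}\pi(x)^e$. Since $|H|$ divides $|P|$, it also divides $\sum_{x\in H}h(x)$. \qed

\medskip

For each conjugacy class $\K$ of $\Gamma$, fix a representative $g_\K$ and define
$$
s_p(\K)=\sum_{u:\,(p,u)\in\mathcal{U}}\ \frac{1}{|P_{p,u}|}\sum_{\substack{x\in P_{p,u}\\ ux\in\K}}h_{p,u}(x),
\qquad
b(\K)=\sum_{p}s_p(\K)-\frac{1}{|C_\Gamma(g_\K)|},
$$
where $p$ runs over the primes dividing $|\Gamma|$.

\begin{lemma}
\label{integers}
Each $b(\K)$ is a nonnegative integer, and $\sum_\K b(\K)\le|\Gamma|^2$.
\end{lemma}

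\noindent Proof: Fix a prime $p$ dividing $|\Gamma|$. Every element of $\Gamma$ is uniquely the product of an element of order prime to $p$ and a $p$-element that commute. By this and Sylow's theorem, $\K$ contains an element $g=uy$ with $(p,u)\in\mathcal{U}$ and $y\in P=P_{p,u}$. By uniqueness, only this $u$ contributes to $s_p(\K)$. Also by uniqueness, $x\in P$ satisfies $ux\in\K$ if and only if $x$ is conjugate to $y$ in $C=C_\Gamma(u)$, and the centralizer of $y$ in $C$ is $C_\Gamma(g)$.

There are $|P|\,\pi(y)$ elements $c\in C$ with $c^{-1}yc\in P$. So $P$ contains exactly $|P|\,\pi(y)/|C_\Gamma(g)|$ of the $C$-conjugates of $y$, and $h$ takes the value $h(y)$ on all of them. Therefore
$$s_p(\K)-\frac{1}{|C_\Gamma(g)|}=\frac{h(y)\pi(y)-1}{|C_\Gamma(g)|}.$$
The numerator is divisible by $|P|$, and $C_\Gamma(g)$ is a subgroup of $C$. In lowest terms, then, this fraction has a denominator prime to $p$. The same is true of $s_q(\K)$ for $q\ne p$, since its denominator is a power of $q$.

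Thus no prime dividing $|\Gamma|$ divides the denominator of $b(\K)$. No other prime can, so $b(\K)$ is an integer. It is at least $-1/2$, since centralizers in a nontrivial group are nontrivial. Hence $b(\K)\ge0$.

Finally, $\sum_\K b(\K)\le\sum_{(p,u)\in\mathcal{U}}|P_{p,u}|$. Each prime occurs in at most $|\Gamma|$ pairs. The orders of the Sylow subgroups of $\Gamma$, one for each prime, have product $|\Gamma|$ and so have sum at most $|\Gamma|$. The bound follows. \qed

\medskip

We now describe the objects counted by the two sides of our formula. Note that $P_{p,u}$ acts on $\Fix(u)$ because it centralizes $u$.

\begin{itemize}
\item A {\it positive token} is a tuple $(p,u,o,j)$, where $(p,u)\in\mathcal{U}$, $o$ is an orbit of $P_{p,u}$ on $\Fix(u)$, and $1\le j\le m_h(o)$ for $h=h_{p,u}$.
\item A {\it negative token} is a tuple $(\K,\phi,j)$, where $\K$ is a conjugacy class, $\phi\in\Fix(g_\K)$, and $1\le j\le b(\K)$.
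\end{itemize}
A token {\it lies over} the class that contains its orbit $o$ or its labeling $\phi$.

\begin{theorem}
\label{PIE}
Over each class, the number of positive tokens exceeds the number of negative tokens by exactly one. At most $|\Gamma|^3$ negative tokens lie over each class.
\end{theorem}

\noindent Proof: Fix a class $X$, and let $f(g)=|X\cap\Fix(g)|$. This function is constant on conjugacy classes. For $x\in P_{p,u}$, the elements $u$ and $x$ commute and have coprime orders. So a labeling is fixed by both if and only if it is fixed by $ux$. Apply Lemma~\ref{burnside} to the action of each $P_{p,u}$ on $X\cap\Fix(u)$. The number of positive tokens over $X$ is then
\begin{align*}
\sum_{(p,u)\in\mathcal{U}}\frac{1}{|P_{p,u}|}\sum_{x\in P_{p,u}}h_{p,u}(x)f(ux)
&=\sum_\K f(g_\K)\sum_ps_p(\K)\\
&=\sum_\K\frac{f(g_\K)}{|C_\Gamma(g_\K)|}+\sum_\K b(\K)f(g_\K).
\end{align*}
The first sum in the last line equals $\frac{1}{|\Gamma|}\sum_{g\in\Gamma}f(g)$, which is $1$ because $\Gamma$ is transitive on $X$. The second sum is the number of negative tokens over $X$. It is at most $|\Gamma|^3$, by Lemma~\ref{integers} and the bound $f(g)\le|X|\le|\Gamma|$. \qed

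\medskip

\noindent {\it Example.} Let $\Gamma=S_3$ act on three points, with a transposition $\tau$ and a rotation $\rho$. Only two pairs in $\mathcal{U}$ have a nontrivial $P$. The pair $(2,1)$ has $P=\langle\tau\rangle$ and $h=1$, and the pair $(3,1)$ has $P=\langle\rho\rangle$ and $h=2$. The values of $b$ on the classes of $1$, $\tau$ and $\rho$ are
$$\tfrac12+\tfrac23-\tfrac16=1,\qquad\tfrac12-\tfrac12=0,\qquad\tfrac43-\tfrac13=1.$$
Summing Theorem~\ref{PIE} over all classes gives
$$N=\frac{k^3+k^2}{2}+2\cdot\frac{k^3+2k}{3}-k^3-k=\binom{k+2}{3},$$
which is indeed the number of multisets of three labels.

\subsection{Cancelling the negative tokens}

Let $\mathcal{O}$ be the set of classes and let $d$ be the total number of negative tokens. By Theorem~\ref{PIE}, there are $N+d$ positive tokens, and $d\le|\Gamma|^3N$. Let $M=2^w$ be the least power of $2$ that is at least $\max\{8,N+d\}$. Then
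\begin{equation}
\label{density}
M\le8|\Gamma|^3N\qquad\text{and}\qquad w\le n\log_2k+3\log_2|\Gamma|+3.
\end{equation}

\begin{lemma}
\label{beta}
There is a bijection $\beta:\mathcal{O}\sqcup\{N+1,\ldots,M\}\rightarrow\{1,\ldots,M\}$ such that $\beta$ and $\beta^{-1}$ can be computed efficiently.
\end{lemma}

\noindent Proof: The set $\mathcal{U}$, the subgroups $P_{p,u}$, the weights $h_{p,u}$ and the integers $b(\K)$ are all computed efficiently from their definitions. The group $P_{p,u}$ permutes the cycles of $u$ on $\Omega$, and its action on $\Fix(u)$ is its action on the $k$-labelings of these cycles. Since $p$-groups are nilpotent, Lemma~\ref{isweight} and Theorem~\ref{weighted} show that the positive tokens are efficiently indexed. Number them $1,\ldots,N+d$.

The negative tokens form a disjoint union of at most $|\Gamma|^2$ sets of the form $\Fix(g)$, so they too are efficiently indexed. Number them $N+1,\ldots,N+d$.

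Given a class $X$, we can list its members, and hence all tokens over it, efficiently. Let $y_0<y_1<\cdots<y_r$ be the numbers of the positive tokens over $X$. By Theorem~\ref{PIE}, there are exactly $r$ negative tokens over $X$. Let their numbers be $x_1<\cdots<x_r$. Set $\beta(X)=y_0$ and $\beta(x_i)=y_i$ for $1\le i\le r$. For $N+d<x\le M$, set $\beta(x)=x$. This defines a bijection. To evaluate it or its inverse at the number of a token, recover the token, find the class below it, and form the two lists. \qed

\medskip

To cancel $\{N+1,\ldots,M\}$ from both sides, we iterate $\beta$, as in the involution principle of Garsia and Milne~\cite{GM}. Such an iteration can be very long. To keep it short, we insert a permutation $\sigma$ of $\{1,\ldots,M\}$ after each step. The resulting process resembles the cycle walking of Black and Rogaway~\cite{BR}.

\medskip
\noindent {\it ReverseIndex}$(\phi)$ \\
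\hspace*{.2in} $x\leftarrow\sigma(\beta(X))$, where $X$ is the class of $\phi$ \\
\hspace*{.2in} while $x>N$ \\
\hspace*{.4in} $x\leftarrow\sigma(\beta(x))$ \\
\hspace*{.2in} return($x$)

\medskip
\noindent {\it Index}$(i)$, for $1\le i\le N$ \\
\hspace*{.2in} $x\leftarrow\beta^{-1}(\sigma^{-1}(i))$ \\
\hspace*{.2in} while $x$ is an integer rather than a class \\
\hspace*{.4in} $x\leftarrow\beta^{-1}(\sigma^{-1}(x))$ \\
\hspace*{.2in} return(the least labeling in the class $x$)

\medskip

The {\it walk} of a class $X$ is the sequence $x_1,x_2,\ldots$ of values that $x$ takes in {\it ReverseIndex}.

\begin{lemma}
\label{walks}
For every permutation $\sigma$, the two procedures compute mutually inverse bijections between $\mathcal{O}$ and $\{1,\ldots,N\}$. No walk repeats a value, and the lengths of the $N$ walks add up to at most $M$.
\end{lemma}

\noindent Proof: The map $\sigma\beta$ is injective and has no class in its image. So a walk cannot repeat a value, and two walks cannot meet: in either case, tracing back from the first coincidence gives a contradiction. Hence every walk ends, the total length is at most $M$, and the $N$ walks end at distinct numbers in $\{1,\ldots,N\}$. Each of these numbers is thus the end of exactly one walk, and {\it Index} traverses that walk backwards. \qed

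\medskip

Identify $\{1,\ldots,M\}$ with $\{0,1\}^w$. A {\it gate} is a permutation that changes one coordinate by adding to it, modulo $2$, a Boolean function of two other coordinates. Every gate is its own inverse. A {\it key} is a list of gates, and it specifies $\sigma$ as their product. The empty key specifies the identity. Following work of Gowers~\cite{Gowers}, the next result was proved by Hoory, Magen, Myers and Rackoff~\cite{HMMR} and sharpened by Brodsky and Hoory~\cite{BH}.

\begin{fact}
\label{gates}
\cite{BH,HMMR} There is a polynomial $T$ with the following property. Let $w\ge3$, $1\le t\le2^w-2$ and $0<\delta<1$. Let $\sigma$ be the product of $T(w,t,\lceil\log_2(1/\delta)\rceil)$ independent, uniformly random gates. Then, for any distinct $y_1,\ldots,y_t\in\{0,1\}^w$, the distribution of $(\sigma(y_1),\ldots,\sigma(y_t))$ is within total variation distance $\delta$ of the uniform distribution on $t$-tuples of distinct points.
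\end{fact}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $\Gamma$ be a finite group acting on $n$ points, and let $k$ be a positive integer.

(i) For every key, {\it Index} and {\it ReverseIndex} index and reverse-index the classes of $k$-labelings.

(ii) With the empty key, their running times, averaged over the $N$ indices and the $N$ classes respectively, are polynomial in $|\Gamma|$, $n$ and $\log k$.

(iii) Given $s\ge1$, a key can be drawn at random in time polynomial in $|\Gamma|$, $n$, $\log k$ and $s$ so that, with probability at least $1-2^{-s}$, both procedures run in time polynomial in these parameters on every input.
\end{theorem}

\noindent Proof: If $\Gamma$ is trivial, we use the base-$k$ expansion and ignore the key. So assume that it is not. Part (i) is Lemma~\ref{walks}. By the same lemma and (\ref{density}), the average length of a walk is at most $M/N\le8|\Gamma|^3$. Each step is efficient by Lemma~\ref{beta}, which proves (ii).

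For (iii), let
$$t=8|\Gamma|^3(w+s+1)\qquad\text{and}\qquad\delta=2^{-w(t+1)-s-1}.$$
If $t>M-2$, then every walk has length at most $t+1$ and the empty key will do. Otherwise, draw the key as in Fact~\ref{gates}. By (\ref{density}), its length is polynomial.

Fix a class $X$. If its walk is longer than $t$, then there are distinct numbers $x_1,\ldots,x_t$ greater than $N$ with
$$\sigma(\beta(X))=x_1,\quad\sigma(\beta(x_1))=x_2,\quad\ldots,\quad\sigma(\beta(x_{t-1}))=x_t.$$
For a fixed sequence $x_1,\ldots,x_t$, these equations prescribe $\sigma$ at $t$ distinct points. They therefore hold with probability at most $1/(M)_t+\delta$, where $(M)_t=M(M-1)\cdots(M-t+1)$. There are $(M-N)_t$ such sequences. So the walk of $X$ is longer than $t$ with probability at most
$$\frac{(M-N)_t}{(M)_t}+\delta M^t\ \le\ \Big(1-\frac NM\Big)^t+2^{-w-s-1}\ \le\ 2^{-w-s},$$
where the last step uses $tN/M\ge w+s+1$. There are $N\le2^w$ classes. Hence, with probability at least $1-2^{-s}$, no walk is longer than $t$. Both procedures then stop within $t$ steps on every input, and each step takes polynomial time. \qed

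\medskip

An unlucky key can make the procedures slow on some inputs, but by (i) it cannot make them wrong. Fixing a good key and simulating the procedures by circuits answers the question of~\cite{KKS} in that model.

\begin{corollary}
\label{circuits}
For every action of a finite group $\Gamma$ on $n$ points and every $k$, the classes of $k$-labelings are indexed and reverse-indexed by a pair of circuits of size polynomial in $|\Gamma|$, $n$ and $\log k$. A randomized polynomial-time algorithm outputs such a pair with probability at least $1-2^{-n}$.
\end{corollary}

\section{Final Comments}

We have shown that the classes of any explicitly given action can be indexed by circuits of polynomial size. In particular, this holds for the inequivalent vertex $k$-labelings of any graph with polynomially many automorphisms, such as a triconnected planar graph~\cite{ACD}.

Randomness enters only in the choice of $\sigma$, since the bijection $\beta$ of Lemma~\ref{beta} is deterministic. Can the key be removed, so that Corollary~\ref{nilpotent} holds for all groups? It would be enough to construct, efficiently, any permutation $\sigma$ for which all walks are short.

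Our bounds are polynomial in $|\Gamma|$. When $\Gamma$ is given only by generators, even computing $N$ is \#P-hard; see~\cite{Goldberg}. Kopparty, Kumar and Saks also asked about one particular large group, namely $S_v$ acting on the pairs of $v$ vertices. For $k=2$, its classes are the unlabeled graphs. Corollary~\ref{circuits} indexes these $2^{\Theta(v^2)}$ graphs by circuits of size $2^{O(v\log v)}$, which is still far from polynomial.

Finally, our weights see a labeling only through the average of a function over its stabilizer. Having a trivial stabilizer cannot always be detected in this way. On $\mathbb{Z}_2\times\mathbb{Z}_2$, a function with average $1$ on the trivial subgroup and $0$ on the three subgroups of order two has average $-1/2$ on the whole group. We therefore end with a question about the objects studied in~\cite{ACD}. For an explicitly given action, can the inequivalent {\it distinguishing} $k$-labelings, those with trivial stabilizer, be indexed by circuits of polynomial size?

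\begin{thebibliography}{99}

\bibitem{Adamson} D.~Adamson. Ranking binary unlabelled necklaces in polynomial time. In {\it Descriptional Complexity of Formal Systems (DCFS)}, 2022.

\bibitem{ADGP1} D.~Adamson, A.~Deligkas, V.~V. Gusev, and I.~Potapov. Ranking bracelets in polynomial time. In {\it Combinatorial Pattern Matching (CPM)}, 2021.

\bibitem{ADGP2} D.~Adamson, A.~Deligkas, V.~V. Gusev, and I.~Potapov. Combinatorial algorithms for multidimensional necklaces. Preprint, 2021.

\bibitem{AGMMM} E.~Allender, J.~A. Grochow, D.~van Melkebeek, C.~Moore, and A.~Morgan. Minimum circuit size, graph isomorphism, and related problems. {\it SIAM J. Comput.}, 47, 2018.

\bibitem{ACD} V.~Arvind, C.~T. Cheng, and N.~R. Devanur. On computing the distinguishing numbers of planar graphs and beyond: a counting approach. {\it SIAM J. Discrete Math.}, 22, 2008.

\bibitem{BL} L.~Babai and E.~M. Luks. Canonical labeling of graphs. In {\it Proc. 15th ACM Symposium on Theory of Computing}, 1983.

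\bibitem{BR} J.~Black and P.~Rogaway. Ciphers with arbitrary finite domains. In {\it Topics in Cryptology (CT-RSA)}, 2002.

\bibitem{BH} A.~Brodsky and S.~Hoory. Simple permutations mix even better. {\it Random Structures Algorithms}, 32, 2008.

\bibitem{GM} A.~M. Garsia and S.~C. Milne. A Rogers--Ramanujan bijection. {\it J. Combin. Theory Ser. A}, 31, 1981.

\bibitem{Goldberg} L.~A. Goldberg. Computation in permutation groups: counting and randomly sampling orbits. In {\it Surveys in Combinatorics}. Cambridge University Press, 2001.

\bibitem{Gowers} W.~T. Gowers. An almost $m$-wise independent random permutation of the cube. {\it Combin. Probab. Comput.}, 5, 1996.

\bibitem{HMMR} S.~Hoory, A.~Magen, S.~Myers, and C.~Rackoff. Simple permutations mix well. {\it Theoret. Comput. Sci.}, 348, 2005.

\bibitem{KRR} T.~Kociumaka, J.~Radoszewski, and W.~Rytter. Efficient ranking of Lyndon words and decoding lexicographically minimal de Bruijn sequence. {\it SIAM J. Discrete Math.}, 30, 2016.

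\bibitem{KKS} S.~Kopparty, M.~Kumar, and M.~Saks. Efficient indexing of necklaces and irreducible polynomials over finite fields. {\it Theory of Computing}, 12, 2016.

\bibitem{Luks} E.~M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. {\it J. Comput. System Sci.}, 25, 1982.

\bibitem{Serre} J.-P. Serre. {\it Linear Representations of Finite Groups}. Springer, 1977.

\end{thebibliography}

\end{document}
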